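\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The fractional KPZ equation by extension by zero]
{On the fractional KPZ equation in a bounded domain:
a short proof by extension by zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded $C^{1,1}$ domain, $\frac12<s<1$ and
$N>2s$. Abdellaoui, Peral, Primo and Soria showed that the exterior
Dirichlet problem for
$$u_t+\Ls u=|\nabla u|^\alpha+f\quad\text{in }\Omega\times(0,T)$$
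is solvable when $\alpha<\frac{s}{1-s}$ and $f$ is integrable enough, and
is not solvable when $\alpha\ge\frac1{1-s}$. We give a short proof that
uses neither the sharp estimates for the Dirichlet heat kernel and its
gradient nor any compactness. It needs less integrability of $f$, and it
also gives pointwise bounds, uniqueness, and non existence for every
$\alpha>\frac{s}{1-s}$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The equation $u_t-\Delta u=|\nabla u|^2+f$ was proposed by Kardar, Parisi
and Zhang \cite{KPZ} for the height of a growing interface. If Brownian
diffusion is replaced by a stable L\'evy process, and the square by a
general power, one is led to the problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
u_t+\Ls u&=&|\nabla u|^\alpha+f&\text{in }\Omega_T=\Omega\times(0,T),\\
u&=&0&\text{in }(\R^N\setminus\Omega)\times[0,T),\\
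u(\cdot,0)&=&u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
Throughout, $\Omega$ is a bounded $C^{1,1}$ domain, $\frac12<s<1$, $N>2s$,
and
$$\Ls v(x)=a\,\mathrm{P.V.}\!\int_{\R^N}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\,dy,$$
with $a>0$ chosen so that the symbol is $|\xi|^{2s}$. We write
$\delta(x)=\operatorname{dist}(x,\partial\Omega)$ for \emph{every}
$x\in\R^N$.

Quaas and Rodr\'iguez \cite{QR} studied local existence and loss of
boundary conditions for viscosity solutions of this equation. For sources
in Lebesgue spaces the basic work is that of Abdellaoui, Peral, Primo and
Soria \cite{APPS}. Their main result is existence for $\alpha<\frac s{1-s}$
(Theorem 1.4 there), together with non existence for $\alpha\ge\frac1{1-s}$
(Theorems 1.2 and 4.1). Their proof, the only one we know, starts from the
two-sided bounds for the Dirichlet heat kernel and the bound for its
gradient (see \cite{CKS,KR}). From these it develops a weighted $L^p$ theory
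and a compactness theorem for weighted $L^1$ data, and then applies
Schauder's theorem. The same scheme is followed for nonlocal gradient terms
in \cite{AABL}.

Our purpose is to prove this result by elementary means. Let $X$ be the
space of locally Lipschitz functions on $\Omega$ with
$$\|v\|_X=\|\delta^{-s}v\|_{\infty}+\|\delta^{1-s}\nabla v\|_{\infty}<\infty .$$
Let $X_T$ be the Banach space of measurable functions on $\Omega_T$ defined
by the same norm, with essential suprema over $\Omega_T$.

\begin{Theorem}\label{exist}
Let $1\le\alpha<\dfrac s{1-s}$, $m>\dfrac{N+2s}{2s-1}$,
$f\in L^m(\Omega_{T_0})$ and $u_0\in X$. Then there is $T\in(0,T_0]$ such
that \eqref{P} has a unique weak solution $u\in X_T$. It is a distributional
solution, it is nonnegative if the data are, and
\begin{align*}
u&\in L^\infty(0,T;W^{1,q}_0(\Omega))&&\text{for }1\le q<\tfrac1{1-s},\\
u\delta^{1-s}&\in L^\infty(0,T;W^{1,q}_0(\Omega))&&\text{for }1\le q<\infty.
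\end{align*}
The time $T$ depends on the data only through a bound for
$\|f\|_m+\|u_0\|_X$.
\end{Theorem}

This contains \cite[Theorem 1.4]{APPS}. That theorem concerns $u_0=0$,
$f\ge0$, $\frac{N+2s}{N+1}\le\alpha<\frac s{1-s}$ and
$$m>\max\Big\{\frac{N+2s}{s(2s-1)},\frac{N+2s}{s-\alpha(1-s)}\Big\},$$
and its conclusions follow by taking $q=1$ and $q=\alpha$ in the first line
above, and $q=m\alpha$ in the second. The time is denoted $T(\Omega,s)$ in
\cite{APPS}, but there too it is chosen in terms of $\|f\|_m$. This
dependence cannot be avoided; see Remark \ref{time}.

\begin{Theorem}\label{non}
Let $\alpha>\dfrac s{1-s}$, and let
$(f,u_0)\in L^1(\Omega_T)\times L^1(\Omega)$ be nonnegative and not both
zero. Then \eqref{P} has no weak solution in
$L^\alpha(0,T;W^{1,\alpha}_0(\Omega))$.
\end{Theorem}

This contains \cite[Theorems 1.2 and 4.1]{APPS}, and shows that
$\frac s{1-s}$ is the true threshold. The case $\alpha=\frac s{1-s}$ is not
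considered here.

The idea is the following. A solution of the linear problem, extended by
zero, solves the fractional heat equation in all of $\R^N$, with an extra
source outside $\Omega$. An explicit barrier gives $|u|\le C\delta^s$, so the
extra source is $O(\delta^{-s})$. Convolution with the gradient of the
\emph{free} heat kernel then gives $|\nabla u|\le C\delta^{s-1}$. This works
for right-hand sides of size $\delta^{-\beta}$ with $\beta<s$. The nonlinear
term has $\beta=\alpha(1-s)$, and the contraction principle applies.

Several ingredients are known in other forms. The extension formula is an
analytic version of the formulas of Hunt and of Ikeda and Watanabe
\cite{IW}. It has no boundary term, which reflects the fact that the stable
process leaves $\Omega$ by a jump \cite{Bo}. The extra source is the
nonlocal normal derivative of \cite{DRV}. A reduction to $\R^N$ by interior
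cut-offs is used for local regularity in \cite{BWZ}. The stationary part of
our barrier, and the plan of deducing derivative bounds from
$|u|\le C\delta^s$, come from Ros-Oton and Serra \cite{RS}. No result of
\cite{APPS} is used.

Section \ref{s2} lists the classical facts that we need. Section \ref{s3}
contains the linear estimate. Theorem \ref{non} is proved in Section
\ref{s4}, independently of Section \ref{s3}. In Section \ref{s5} we prove
Theorem \ref{exist}, and then apply the same method to less integrable data.

\section{Preliminaries and function spaces}\label{s2}

We fix $T_0<\infty$ and let $0<T\le T_0$. Constants may depend on $\Omega$,
$s$, $T_0$ and the exponents; in Sections \ref{s3} and \ref{s5} they do not
depend on $T$. Data and solutions are extended by zero outside $\Omega$.

The domain satisfies the interior and exterior ball conditions with some
radius $R>0$. Since $\partial\Omega$ is a finite union of Lipschitz graphs,
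\begin{equation}\label{strip}
|B_\rho(x)\cap\{\delta<\e\}|\le C\e\rho^{N-1}
\qquad(x\in\R^N,\ \rho,\e>0).
\end{equation}
By mollification we fix cut-offs $0\le\chi_\e\le1$ supported in
$\{\delta<\e\}$, equal to $1$ on $\{\delta<\e/4\}$, with
$|D^j\chi_\e|\le C_j\e^{-j}$.

If $v\in X$, then $|\nabla(\chi_\e v)|\le C\|v\|_X\delta^{s-1}$ and
$|\nabla(\chi_\e v\delta^{1-s})|\le C\|v\|_X$, and both gradients vanish
where $\delta\ge\e$. Letting $\e\to0$ we see that, with norms at most
$C\|v\|_X$,
\begin{equation}\label{emb}
v\in W_0^{1,q}(\Omega)\ \text{ for }q<\tfrac1{1-s},\qquad
v\delta^{1-s}\in W_0^{1,q}(\Omega)\ \text{ for }q<\infty .
\end{equation}

We use three classical facts about $\Ls$.

\smallskip
\noindent\textbf{(A) The free kernel} \cite{BG,BJ}. The function $p_t$ with
Fourier transform $e^{-t|\xi|^{2s}}$ is a probability density, and
$$p_t(x)=t^{-\frac N{2s}}p_1(t^{-\frac1{2s}}x),\qquad
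p_1(x)+|\nabla p_1(x)|\le C(1+|x|)^{-N-2s}.$$

\noindent\textbf{(B) Two explicit functions} \cite{Ge},
\cite[Appendix]{RS}. There is $c_0=c_0(N,s)>0$ such that
$\Ls(r^2-|x|^2)_+^s=c_0$ in $B_r$. By the Kelvin transform, the bounded
function $w(x)=|x|^{-N}(|x|^2-1)_+^s\in H^s_{loc}(\R^N)$ satisfies
$$\Ls w=c_0|x|^{-N-2s}\qquad\text{for }|x|>1.$$

\noindent\textbf{(C) The Dirichlet semigroup.} Let $H_0^s(\Omega)$ consist of
the functions in $H^s(\R^N)$ that vanish outside $\Omega$. On this space,
the form
$$\E(v,\varphi)=\frac a2\iint_{\R^{2N}}
\frac{(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\,dx\,dy$$
generates a self-adjoint semigroup $S_t$ on $L^2(\Omega)$. It satisfies
$0\le S_th\le p_t*h$ for $h\ge0$, and extends to a strongly continuous
semigroup on $L^1(\Omega)$. The weak comparison principle holds: if $W\ge0$
is bounded, of class $C^1$ in time with values in $H^s_{loc}(\R^N)$, and
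satisfies $W_t+\Ls W\ge0$ and $W(0)\ge h$ in $\Omega$, then $S_th\le W(t)$.
(Test with $(S_th-W)_+$.)

\smallskip
The notion of solution is that of \cite{LPPS,APPS}.

\begin{Definition}
Let $(g,u_0)\in L^1(\Omega_T)\times L^1(\Omega)$. A function
$u\in C([0,T);L^1(\Omega))$ is a \emph{weak solution} of the Dirichlet
problem for $u_t+\Ls u=g$, $u(0)=u_0$, if
$$\iint_{\Omega_T}u\varphi=\iint_{\Omega_T}g\phi+\int_\Omega u_0\phi(0)$$
for every bounded H\"older continuous $\varphi$, where $\phi$ solves the
Dirichlet problem for $-\phi_t+\Ls\phi=\varphi$, $\phi(T)=0$. For \eqref{P}
one takes $g=|\nabla u|^\alpha+f$.
\end{Definition}

Since $\phi(t)=\int_t^TS_{\sigma-t}\varphi(\sigma)\,d\sigma$ and $S_t$ is
symmetric, the definition says exactly that
\begin{equation}\label{K}
u(t)=K(g,u_0)(t):=S_tu_0+\int_0^tS_\tau g(t-\tau)\,d\tau .
\end{equation}
Every $\varphi\in C_c^\infty(\Omega)$ lies in the domain of the generator,
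and $\Ls\varphi$ is bounded. Hence \eqref{K} implies
\begin{equation}\label{dist}
\int u(t)\varphi+\int_0^t\!\!\int u\,\Ls\varphi
=\int u_0\varphi+\int_0^t\!\!\int g\varphi .
\end{equation}
In particular, weak solutions are distributional solutions.

\begin{Lemma}\label{conv}
If $0\le\gamma<1$ and $t>0$, then in $\R^N$
$$\big(p_t+t^{\frac1{2s}}|\nabla p_t|\big)*\delta^{-\gamma}
\le C\big(\delta+t^{\frac1{2s}}\big)^{-\gamma}.$$
\end{Lemma}

\begin{proof}
The mean of $\delta^{-\gamma}$ over $B_\rho(x)$ is at most $C\rho^{-\gamma}$
by \eqref{strip}, and at most $C\delta(x)^{-\gamma}$ if
$\rho\le\delta(x)/2$. So it is always at most $C(\delta(x)+\rho)^{-\gamma}$.
By (A), with $r=t^{1/2s}$, the kernel in the statement is bounded by
$C\sum_{j\ge0}2^{-2sj}|B_{2^jr}|^{-1}\mathbf 1_{B_{2^jr}}$. Sum over $j$.
\end{proof}

\section{Gradient bounds for the linear problem}\label{s3}

We begin with the size of solutions. The next estimates are known
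\cite{BGR,CKS}, but one barrier is enough to prove them.

\begin{Lemma}\label{barrier}
For $0<t\le T_0$ we have $S_t1\le Ct^{-1/2}\delta^s$ and
$S_t(\delta^s)\le C\delta^s$ in $\Omega$.
\end{Lemma}

\begin{proof}
Since $S_t1$ decreases in $t$, we may assume $r=t^{1/2s}\le R$. Let
$x_0\in\Omega$ be a Lebesgue point of $S_t1$. Since $S_t1\le1$, we may also
assume $\delta(x_0)<r$. Take the exterior ball of radius $r$ at a boundary
point nearest to $x_0$. After a translation and a dilation, $t=r=1$,
$\Omega\subset\{|x|>1\}$ and $|x_0|\le1+\delta(x_0)<2$.

Fix $\eta\in C_c^\infty(\R^N)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$.
There is $M=M(N,s)$ such that $\eta+|\Ls\eta|\le Mc_0|x|^{-N-2s}$. By (B),
$$W(x,\tau)=1-\tau\eta(x)+Mw(x),\qquad0\le\tau\le1,$$
is a nonnegative supersolution with $W(\cdot,0)\ge1$. Therefore
$S_11(x_0)\le W(x_0,1)=Mw(x_0)\le2^sM\delta(x_0)^s$. Scaling back gives the
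first bound.

For the second, let $x_0$ be a Lebesgue point of $S_t(\delta^s)$, and
normalize in the same way the exterior ball of radius $R$. On the bounded
set $\Omega$ we have $\delta^s\le(|x|-1)^s\le Cw$, and $w$ is a stationary
supersolution. So $S_t(\delta^s)(x_0)\le Cw(x_0)\le C\delta(x_0)^s$.
\end{proof}

The next lemma is the main step. It turns a bound on the size into a bound
on the gradient.

\begin{Lemma}\label{ext}
Let $u=K(g,u_0)$ with integrable data, and suppose that $|u|\le A\delta^s$
in $\Omega_T$. Set
$$U(t)=p_t*u_0+\int_0^tp_\tau*g(t-\tau)\,d\tau,\qquad
F(x,t)=a\,\mathbf 1_{\R^N\setminus\overline\Omega}(x)
\int_\Omega\frac{u(y,t)\,dy}{|x-y|^{N+2s}} .$$
Then
\begin{equation}\label{rep}
u(t)=U(t)-\int_0^tp_\tau*F(t-\tau)\,d\tau\qquad\text{in }\R^N,
\end{equation}
and $|\nabla u|\le|\nabla U|+CA\delta^{s-1}$ in $\Omega_T$.
\end{Lemma}

\begin{proof}
If $x\notin\Omega$ and $y\in\Omega$, then both $\delta(x)$ and $\delta(y)$
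are at most $|x-y|$. Thus
\begin{equation}\label{F}
|F(x,t)|\le aA\int_{|x-y|\ge\delta(x)}|x-y|^{-N-s}\,dy=CA\,\delta(x)^{-s}.
\end{equation}
Also $F=O(|x|^{-N-2s})$ at infinity, so $F\in L^1(\R^N\times(0,T))$.

We claim that \eqref{dist}, with $g-F$ in place of $g$ and integrals over
$\R^N$, holds for $\varphi(x)=e^{-i\xi\cdot x}$. It holds for
$(1-\chi_\e)\varphi\mathbf 1_\Omega$ by \eqref{dist} itself. It holds for
$(1-\chi_\e)\varphi\mathbf 1_{\R^N\setminus\Omega}$ by Fubini's theorem and
the definition of $F$. It remains to see that each term tends to $0$ when
the test function is $\chi_\e\varphi$ and $\e\to0$. By dominated
convergence, only the term containing $\Ls$ needs attention.

Where $\delta(x)\le2\e$, we use $|\Ls(\chi_\e\varphi)|\le C_\xi\e^{-2s}$. If
$\delta(x)>2\e$ and $\delta(y)<\e$, then $|x-y|>\delta(x)/2>\e$. Hence, by
\eqref{strip},
$$\int_\Omega\delta^s|\Ls(\chi_\e\varphi)|\,dx
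\le C_\xi\e^{1-s}+C\int_{\{\delta(y)<\e\}}\int_{\{|x-y|>\e\}}
\frac{dx\,dy}{|x-y|^{N+s}}\le C_\xi\e^{1-s}.$$
This proves the claim. It says that
$\partial_t\hat u+|\xi|^{2s}\hat u=\hat g-\hat F$ and $\hat u(0)=\hat u_0$.
Solving this ordinary differential equation gives \eqref{rep}.

Since $\|\nabla p_\tau\|_1=C\tau^{-1/2s}$ is integrable at $0$, we may
differentiate \eqref{rep} in $x$, in the weak sense. By \eqref{F} and Lemma
\ref{conv},
$$|\nabla u-\nabla U|\le CA\int_0^\infty\tau^{-\frac1{2s}}
\big(\delta+\tau^{\frac1{2s}}\big)^{-s}d\tau
=CA\,\delta^{s-1}\int_0^\infty\frac{r^{2s-2}}{(1+r)^{s}}\,dr .$$
The last integral is finite because $\frac12<s<1$.
\end{proof}

\begin{Theorem}\label{lin}
Let $1-s\le\beta<s$ and $m>\frac{N+2s}{2s-1}$. Then
\begin{align}
\|K(g,0)\|_{X_T}&\le CT^{\frac{s-\beta}{2s}}
\|\delta^\beta g\|_{L^\infty(\Omega_T)},\label{lin1}\\
\|K(f,u_0)\|_{X_T}&\le C\big(\|f\|_{L^m(\Omega_T)}+\|u_0\|_X\big).
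\label{lin2}
\end{align}
\end{Theorem}

\begin{proof}
By Lemma \ref{ext}, it suffices to bound $\delta^{-s}|u|$ and
$\delta^{1-s}|\nabla U|$. For a function $h$ on $\Omega$ put
$$[h]_\tau=\|\delta^{-s}S_\tau h\|_{L^\infty(\Omega)}
+\|\delta^{1-s}\,\nabla p_\tau*h\|_{L^\infty(\Omega)} .$$
The semigroup property and Lemma \ref{barrier} give
\begin{equation}\label{split}
|S_\tau h|\le\|S_{\tau/2}h\|_\infty\,S_{\tau/2}1
\le C\tau^{-\frac12}\,\big\|p_{\tau/2}*|h|\big\|_\infty\,\delta^s .
\end{equation}

Suppose first that $|h|\le\delta^{-\beta}$. We apply Lemma \ref{conv} to both
terms of $[h]_\tau$. In the first we use \eqref{split}, and in the second the
inequality $(\delta+r)^{-\beta}\le\delta^{s-1}r^{1-s-\beta}$ with
$r=\tau^{1/2s}$. The result is
$$[h]_\tau\le C\tau^{-\frac{s+\beta}{2s}}.$$
Since $\beta<s$, integration over $(0,T)$ gives \eqref{lin1}.

Next let $h\in L^m(\Omega)$. By (A), \eqref{split} and H\"older's inequality,
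$$[h]_\tau\le C\big(\tau^{-\frac12}+\tau^{-\frac1{2s}}\big)
\tau^{-\frac N{2sm}}\|h\|_m .$$
The function of $\tau$ on the right is in $L^{m'}(0,T_0)$ because
$m>\frac{N+2s}{2s-1}$. H\"older's inequality in time gives \eqref{lin2} when
$u_0=0$.

Finally, $\nabla p_t*u_0=p_t*\nabla u_0$ by \eqref{emb}. Lemma \ref{barrier}
and Lemma \ref{conv} with $\gamma=1-s$ then give $[u_0]_t\le C\|u_0\|_X$.
\end{proof}

\section{The non existence result}\label{s4}

We need the parabolic Hopf lemma. In \cite[Proposition 4.2]{APPS} it is
deduced from the lower bound for the Dirichlet heat kernel. Here is a direct
proof.

\begin{Proposition}\label{hopf}
If $0\le h\in L^\infty(\Omega)$ and $h\ne0$, there is $c=c(h)>0$ such that
$S_th\ge c\,t\,\delta^s$ in $\Omega$ for $0<t\le T_0$.
\end{Proposition}

\begin{proof}
By the spectral theorem,
$\|h\|_\infty\|S_th\|_1\ge\langle S_th,h\rangle\ge\langle S_{T_0}h,h\rangle>0$.
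So $\|S_th\|_1\ge2\mu$ on $[0,T_0]$ for some $\mu>0$.

Given a ball $B_R(z)\subset\Omega$, let $\psi=(R^2-|x-z|^2)_+^s$ and
$v=\e t\psi-S_th$. Then $v_+\in H_0^s(B_R(z))$, and $\|v_-\|_1\ge\mu$ if
$\e$ is small. Consequently
$$\E(v,v_+)\ge-\E(v_-,v_+)
=a\iint\frac{v_+(x)v_-(y)}{|x-y|^{N+2s}}\,dx\,dy
\ge\frac{a\mu\,\|v_+\|_1}{(\operatorname{diam}\Omega)^{N+2s}} .$$
By (B), for $\e$ small and independent of $z$,
$$\frac12\frac d{dt}\|v_+\|_2^2=\e\int(\psi+c_0t)v_+-\E(v,v_+)\le0 .$$
Since $v_+(0)=0$, we get $S_th\ge\e t\psi$. Every $x\in\Omega$ lies in such a
ball with $R-|x-z|=\min\{\delta(x),R\}$, and then $\psi(x)\ge c\delta(x)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
Suppose that $u$ is such a solution. By \eqref{K}, $u\ge0$. The data are not
both zero, so $u(t_0)\neq0$ for some $t_0<T$. By \eqref{K} and Proposition
\ref{hopf},
\begin{equation}\label{low}
u(t)\ge S_{t-t_0}\min\{u(t_0),1\}\ge c\,(t-t_0)\,\delta^s
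\qquad(t_0<t<T).
\end{equation}
Hardy's inequality $\|v/\delta\|_\alpha\le C\|\nabla v\|_\alpha$ on
$W_0^{1,\alpha}(\Omega)$ now gives $\int_\Omega\delta^{-\alpha(1-s)}<\infty$.
This is false if $\alpha\ge\frac1{1-s}$. As in \cite{APPS}, this settles the
range treated there.

To reach every $\alpha>\frac s{1-s}$ we use rescaled test functions. Call
$\gamma\ge0$ \emph{admissible} if, for every compact interval
$I\subset(0,T)$,
$$\int_I\int_{\{\delta<r\}}u=O(r^{1+\gamma})\qquad\text{as }r\to0 .$$
Integration along inner normals gives, for small $r$,
\begin{equation}\label{poinc}
\int_{\{\delta<r\}}|v|\le Cr\int_{\{\delta<r\}}|\nabla v|,
\qquad v\in W_0^{1,1}(\Omega).
\end{equation}
Hence $0$ is admissible.

Let $\gamma$ be admissible and put
$\zeta=(\chi_{8r}-\chi_r)\mathbf 1_\Omega\in C_c^\infty(\Omega)$. Then
$\zeta\ge0$, and $\zeta=1$ on $\Omega\cap\{r<\delta<2r\}$. Since
$\Ls\zeta\le0$ where $\zeta=0$, we have
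$\Ls\zeta\le Cr^{-2s}\mathbf 1_{\{\delta<8r\}}$. Test the equation with
$\zeta$ times a fixed cut-off in time, equal to $1$ on $I$ and supported in
a compact interval $J\subset(0,T)$. As $f\ge0$,
$$\int_I\int_{\{r<\delta<2r\}}|\nabla u|^\alpha
\le Cr^{-2s}\int_J\int_{\{\delta<8r\}}u=O(r^{1+\gamma-2s}).$$
By H\"older's inequality,
$$\int_I\int_{\{r<\delta<2r\}}|\nabla u|=O(r^{\tilde\gamma}),
\qquad\tilde\gamma=1+\frac{\gamma-2s}\alpha .$$
Here $\tilde\gamma>0$, because $\alpha>\frac s{1-s}>2s$. Summing over dyadic
layers and using \eqref{poinc}, we find that $\tilde\gamma$ is admissible.

The iterates of $\gamma\mapsto\tilde\gamma$ converge to
$\frac{\alpha-2s}{\alpha-1}$, which exceeds $s$ since $\alpha(1-s)>s$. So
some $\gamma>s$ is admissible. This contradicts \eqref{low}.
\end{proof}

\section{Existence results}\label{s5}

\subsection{The range $\alpha<\frac s{1-s}$. Proof of Theorem \ref{exist}}
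Put $\beta=\alpha(1-s)\in[1-s,s)$ and $\theta=\frac{s-\beta}{2s}>0$. The weak
solutions in $X_T$ are the fixed points of
$$\Phi(v)=K(f,u_0)+K(|\nabla v|^\alpha,0).$$
By \eqref{lin2} there is $\rho>0$, independent of $T$, with
$\|\Phi(0)\|_{X_T}\le\rho$. If $v_1,v_2$ lie in the closed ball of radius
$2\rho$ of $X_T$, then
$$\big||\nabla v_1|^\alpha-|\nabla v_2|^\alpha\big|
\le\alpha(2\rho)^{\alpha-1}\|v_1-v_2\|_{X_T}\,\delta^{-\beta}.$$
So \eqref{lin1} gives
\begin{equation}\label{contr}
\|\Phi(v_1)-\Phi(v_2)\|_{X_T}
\le CT^\theta\rho^{\alpha-1}\|v_1-v_2\|_{X_T}.
\end{equation}
Choose $T\le T_0$ with $CT^\theta\rho^{\alpha-1}\le\frac12$. Then $\Phi$ maps
the ball into itself and is a contraction, so it has a fixed point $u$.

The Sobolev regularity of $u$ follows from \eqref{emb}, the distributional
equation from \eqref{dist}, and the sign from \eqref{K}. If two solutions in
$X_T$ agree up to a time $t_1\ge0$, then \eqref{contr}, started at $t_1$,
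shows that they agree on a further interval whose length depends only on
their norms. Hence they coincide. \qed

\begin{Remark}\label{time}
If $\alpha>1$ and the data are small, the proof gives $T=T_0$. In general
$T$ must depend on $f$, as the eigenfunction argument of
\cite[Section 6.2]{APPS} shows. Let $\alpha>1+s$, $u_0=0$ and
$f\equiv\lambda>0$. The first Dirichlet eigenfunction $\phi_1$ is bounded,
and $\phi_1\ge c\delta^s$ by Proposition \ref{hopf}. Since
$\delta^{-s/(\alpha-1)}\in L^1(\Omega)$,
$$Y(t):=\int u\phi_1\le C\int|\nabla u|
\le C\Big(\int|\nabla u|^\alpha\phi_1\Big)^{1/\alpha}.$$
Thus $Y'+\lambda_1Y\ge c(Y^\alpha+\lambda)$, where $\lambda_1$ is the first
eigenvalue. For large $\lambda$ this forces
$T\le C\int_0^\infty(y^\alpha+\lambda)^{-1}dy$, which tends to $0$ as
$\lambda\to\infty$.
\end{Remark}

\subsection{Less integrable data}
This subsection is not needed for the main theorems. It shows that
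\eqref{rep} also yields the solutions constructed in
\cite[Theorems 1.1 and 1.3]{APPS}, for a time that depends on the data.
Write $E_q=L^q(0,T;W_0^{1,q}(\Omega))$ and $\kappa=\frac{2s-1}{N+2s}$.

\begin{Proposition}
In each of the following cases, \eqref{P} has a weak solution $u$ for some
$T>0$.
\begin{enumerate}
\item[(a)] $1\le\alpha<\frac{N+2s}{N+1}$ and
$(f,u_0)\in L^1(\Omega_{T_0})\times L^1(\Omega)$. Then $u\in E_q$ for all
$1\le q<\frac{N+2s}{N+1}$.
\item[(b)] $\alpha\ge1$, $u_0=0$ and $f\in L^m(\Omega_{T_0})$, where
$1<m\le\frac1\kappa$ and $\frac1{m\alpha}>\frac1m-\kappa+1-s$. Then
$u\in E_q$ for all $q\ge1$ with $\frac1q>\frac1m-\kappa+1-s$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Below, $\theta$ denotes various positive exponents. Let $g,u_0\ge0$ be smooth
with compact support. By Theorem \ref{lin}, Lemma \ref{ext} applies to
$u=K(g,u_0)$. Since $u,F\ge0$, integrating \eqref{rep} over $\R^N$ gives
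$\|F\|_1\le\|g\|_1+\|u_0\|_1$. By (A),
$\|\nabla p\|_{L^q(\R^N\times(0,T))}=CT^\theta$ for $q<\frac{N+2s}{N+1}$.
Minkowski's inequality in \eqref{rep} therefore gives
\begin{equation}\label{L1}
\|K(g,u_0)\|_{E_q}\le CT^\theta\big(\|g\|_1+\|u_0\|_1\big),
\qquad\tfrac1q>1-\kappa .
\end{equation}
By density and linearity this holds for all integrable data.

Now apply the Riesz--Thorin theorem to $g\mapsto\delta^{1-s}\nabla K(g,0)$,
with endpoints \eqref{L1} and \eqref{lin2}. For $1<m\le\frac1\kappa$ and
$\frac1r>\frac1m-\kappa$, this map has norm at most $CT^\theta$ from $L^m$ to
$L^r$. By H\"older's inequality,
\begin{equation}\label{Lm}
\|K(g,0)\|_{E_q}\le CT^\theta\|g\|_m,
\qquad\tfrac1q>\tfrac1m-\kappa+1-s .
\end{equation}

Set $m=1$ in case (a). In both cases
$$\big\||\nabla v_1|^\alpha-|\nabla v_2|^\alpha\big\|_m
\le\alpha\big(\|v_1\|_{E_{m\alpha}}+\|v_2\|_{E_{m\alpha}}\big)^{\alpha-1}
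\|v_1-v_2\|_{E_{m\alpha}} .$$
So \eqref{L1} or \eqref{Lm}, with $q=m\alpha$, gives \eqref{contr} with
$E_{m\alpha}$ in place of $X_T$, and $\Phi$ has a fixed point for small $T$.
The same two estimates give its regularity.
\end{proof}

\end{document}
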